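\documentclass[aps,prd,onecolumn,amsmath,amssymb]{revtex4-2}

\newcommand{\Def}{\mathrm{Def}\,}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Global Integrability of the Minimal Strain Equations for the Lapse and Shift without Ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brady, Creighton and Thorne proposed the ``minimal strain equations'' (MSE) as a way of choosing a lapse and shift in which the metric of an inspiraling binary changes slowly. The known existence theorems for these equations assume strong ellipticity. We show that the MSE are strongly elliptic exactly where the middle eigenvalue of the extrinsic curvature is nonzero. This corrects the published criterion, and it fails for the standard binary black hole data. We then prove global existence and uniqueness for the Dirichlet problem under a weaker, testable condition. For an open and dense set of slices of any spacetime, the problem has a unique solution, smooth up to the boundary. For every non-spinning Bowen--York binary with opposite nonzero momenta, it has a unique finite-energy solution on every smooth bounded region away from the punctures. That solution is smooth if the radial momentum is nonzero and the boundary is noncharacteristic.
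\end{abstract}

\maketitle

\section{INTRODUCTION}

Brady, Creighton and Thorne (BCT) \cite{bct} suggested fixing the lapse $\alpha$ and shift $\beta_i$ on each slice by minimizing the integral of $|\dot\gamma|^2$, where $\dot\gamma_{ij}=2D_{(i}\beta_{j)}-2\alpha K_{ij}$ is the time derivative of the 3-metric. If $\chi\equiv K^{ij}K_{ij}\neq0$, the Euler--Lagrange equations are the \emph{minimal strain equations} (MSE)
\begin{equation}
\alpha=\chi^{-1}K^{ij}D_i\beta_j,\qquad D^j(E\beta)_{ij}=0,\qquad
(E\beta)_{ij}\equiv D_{(i}\beta_{j)}-\alpha K_{ij}. \label{mse}
\end{equation}
Here $E\beta$ is the part of $(\Def\beta)_{ij}\equiv D_{(i}\beta_{j)}$ orthogonal to $K$. BCT argued that the solution follows the approximate Killing vector of a binary. Their argument assumes, explicitly without proof, that the boundary value problem is well posed.

Gon\c calves \cite{gon} stated that the MSE are strongly elliptic if and only if $K$ has rank at least two. He deduced existence and uniqueness on small regions, conjectured that ellipticity holds for generic binaries, and left the global problem open. Garfinkle, Gundlach, Isenberg and \'O Murchadha \cite{ggio} used the Fredholm alternative to obtain global existence from strong ellipticity. Their solution is unique if and only if $E\beta=0$ has no nonzero solution vanishing on the boundary, and they gave examples of both uniqueness and non-uniqueness. To our knowledge this is the strongest result available.

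We will see that the rank criterion is incorrect. Ellipticity fails wherever the middle eigenvalue of $K$ vanishes. This happens on whole surfaces in binary data, so the results of \cite{gon,ggio} do not apply to the problem that motivated them. Our aim is to solve the global Dirichlet problem without ellipticity. Theorem 1 gives existence, uniqueness, regularity and a form of the estimate that BCT needed, under a geometric condition on $K$. Theorem 2 verifies the condition for Bowen--York binaries, and Theorem 3 verifies it for generic slices of any spacetime. Theorem 1 also settles the case of ellipticity up to the boundary, where it shows that the kernel left open in \cite{ggio} is always zero.

The analytic tools are classical, and what is new is their application to (\ref{mse}). We eliminate the shift with Saint-Venant's compatibility operator from elasticity. We pass from propagation of singularities to a global estimate as Duistermaat and H\"ormander did \cite{dh}, and we treat supports as Bony did in his extension of Holmgren's theorem \cite{bony}. The equation $E\beta=0$ also occurs in the thin sandwich problem \cite{bf}. It describes infinitesimal bendings of a hypersurface, which in Euclidean space are known to be trivial when the rank is at least three (see \cite{dv}). Our use of the null directions of $K$ comes from the bending theory of surfaces.

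Section II collects the results that we quote. Section III derives the solvability condition and an algorithm for testing it. Section IV applies it to binaries and to generic slices, and discusses the boundary data and the need for the hypotheses. Section V concludes.

\section{DEGENERATE SYSTEMS OF PARTIAL DIFFERENTIAL EQUATIONS}

Throughout, $(\Sigma,\gamma)$ is a smooth Riemannian 3-manifold and $K$ is a smooth symmetric tensor. The region $\Omega\subset\Sigma$ is open and connected, with compact closure and smooth nonempty boundary. We write $\|\cdot\|_s$ for the norm of the Sobolev space $H^s$, and $\pi$ for the projection $T^*\Sigma\to\Sigma$. Covectors $(x,\xi)$ have $\xi\neq0$. The Poisson bracket and Hamilton vector field are given by
\[
\{p,q\}=H_pq=\partial_\xi p\cdot\partial_xq-\partial_xp\cdot\partial_\xi q .
\]
Pseudodifferential operators are classical and properly supported. The closed conic set of covectors at which $u$ is not microlocally in $H^s$ is denoted by $\mathrm{WF}^s(u)$. We use four published results.

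\medskip\noindent
\textbf{(P)} \emph{Propagation} (\cite{hor}, Secs.~18.1 and 26.1). Let $A$ be a scalar pseudodifferential operator of order two with real principal symbol $p$. If $Au\in H^{s-2}_{\rm loc}$, then $\mathrm{WF}^{s-1}(u)$ lies in $\{p=0\}$ and is invariant under the flow of $H_p$.

\medskip\noindent
\textbf{(N)} \emph{Normals} (\cite{bony}; \cite{hor}, Sec.~8.5). Let $F$ be a closed subset of a manifold. A covector $(x,\xi)$ with $x\in F$ is an \emph{exterior normal} of $F$ if $\xi=dg(x)$ for a $C^2$ function $g$ whose restriction to $F$ has a local maximum at $x$. The points that carry an exterior normal are dense in $\partial F$. If two smooth real functions vanish at all exterior normals of $F$, so does their Poisson bracket.

\medskip\noindent
\textbf{(S)} \emph{Subellipticity} \cite{bcn}. Let $Q_1,\dots,Q_n$ be scalar first-order pseudodifferential operators with real principal symbols. Suppose that the iterated brackets of at most $m$ of these symbols have no common zero over a given compact set. Then $\|u\|_{1/m}\le C(\sum_j\|Q_ju\|_0+\|u\|_0)$ for all smooth $u$ supported in that set.

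\medskip\noindent
\textbf{(B)} \emph{Boundary regularity} (the Dirichlet case of the theorem of Kohn and Nirenberg \cite{kn}). Let $E$ be a first-order differential operator between vector bundles over $\Ob$, whose principal symbol is injective at the conormals of $\partial\Omega$. Suppose that $\|u\|_\epsilon\le C\|Eu\|_0$ for some $\epsilon>0$ and all smooth $u$ vanishing on $\partial\Omega$. Then for each $g\in C^\infty(\Ob)$ the equation $E^*Eu=g$ has a solution $u\in C^\infty(\Ob)$ vanishing on $\partial\Omega$.

\medskip
We formulate the Dirichlet problem for (\ref{mse}) variationally. Let $\mathcal H\subset L^2(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in the norm $\|u\|_0+\|Eu\|_0$. It contains $H^1_0(\Omega)$. Let $f\in H^1(\Omega)$ extend the prescribed boundary values of the shift. A \emph{finite-energy solution} is a field $\beta$ such that
\begin{equation}
\beta-f\in\mathcal H,\qquad (E\beta,Ev)_{L^2}=0\quad\text{for all }v\in C_c^\infty(\Omega). \label{dirichlet}
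\end{equation}
This notion does not depend on the extension $f$. It includes every $C^2(\Ob)$ or $H^1(\Omega)$ solution with the given boundary values, so uniqueness for (\ref{dirichlet}) implies uniqueness in those classes.

\section{CONDITIONS FOR GLOBAL SOLVABILITY OF THE MINIMAL STRAIN EQUATIONS}

\subsection{The Characteristic Covectors}

Write $(\xi\odot\omega)_{ij}=\xi_{(i}\omega_{j)}$, and let $k_1\ge k_2\ge k_3$ be the eigenvalues of $K\ne0$. The principal symbol of $E^*E$ is the quadratic form
\begin{equation}
\omega\mapsto|\xi\odot\omega|^2-\chi^{-1}(K^{ij}\xi_i\omega_j)^2. \label{symbol}
\end{equation}
By the Cauchy--Schwarz inequality, it fails to be positive definite exactly when $K=\xi\odot b$ for some $b$. Equivalently, $K$ restricts to zero on the plane $\ker\xi$. We then call $\xi$ \emph{characteristic}. A \emph{characteristic surface} is one on whose tangent planes $K$ restricts to zero. A surface is \emph{noncharacteristic} if this happens at none of its points.

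A form that vanishes on one plane cannot be definite on another, so a characteristic covector forces $k_2=0$. Conversely, if $k_2=0$, then in an orthonormal eigenbasis
\begin{equation}
K=\xi_+\odot\xi_-,\qquad \xi_\pm=\big(\sqrt{k_1},\,0,\,\pm\sqrt{-k_3}\big). \label{xipm}
\end{equation}
By unique factorization, the characteristic covectors are the multiples of $\xi_\pm$. Thus \emph{the MSE are strongly elliptic at a point if and only if $k_2\neq0$ there.}

For example, $K=\mathrm{diag}(1,0,-1)$ has rank two, but (\ref{symbol}) vanishes for $\xi=(1,0,1)$ and $\omega=(1,0,-1)$. The argument in \cite{gon} misses this because it compares two sums term by term in absolute value, although the terms can have either sign.

For each smooth symmetric tensor $S$, put
\begin{equation}
p_S(x,\xi)=S_{ab}\,\epsilon^{aik}\epsilon^{bjl}\xi_i\xi_jK_{kl}. \label{pS}
\end{equation}
The common zeros of the $p_S$ are the characteristic covectors. The \emph{type} of a covector is the least $m$ such that some iterated bracket of $m$ of the $p_S$ is nonzero there. It is infinite if there is no such $m$. Type one means noncharacteristic.

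By the Leibniz rule, the type depends only on the ideal generated by the $p_S$. It is therefore independent of $\gamma$, and unchanged if $K$ is multiplied by a nonvanishing function. Having type at most $m$ is an open condition on the covector and on $K$. In particular, the type is bounded over any compact set over which it is finite.

A point where $K$ has rank one is \emph{simple} if $w\mapsto (D_wK)|_{\ker K}$ is an isomorphism from the tangent space onto the quadratic forms on the plane $\ker K$. This says that $K$ is transverse to the rank-one tensors, which have codimension three. Simple points are thus isolated among the points of rank one.

We call $K$ \emph{regular} if it vanishes nowhere on $\Ob$ and all its rank-one points in $\Ob$ are simple. These points then form a finite set $\cR$. Every $K$ satisfying the rank condition of \cite{gon} is regular, with $\cR$ empty. For the rest of this section, except in the algorithm at its end, $K$ is regular. We shrink $\Sigma$ to a connected neighborhood of $\Ob$ on which the rank is at least two outside $\cR$.

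Fix a characteristic covector $\rho$, and choose coordinates in which $\rho=(0,dx^3)$. For $A,B\in\{1,2\}$ set
\[
p_{AB}=K(\xi_3\partial_A-\xi_A\partial_3,\ \xi_3\partial_B-\xi_B\partial_3).
\]
Near $\rho$ these functions are of the form (\ref{pS}), and they generate the same ideal.

\emph{Rank two.} By a linear change of coordinates we arrange that $K(0)=2\,dx^2\odot dx^3$. Then $\partial_1$ spans $\ker K$, and $\partial_1,\partial_2$ span the characteristic plane. At $\rho$,
\begin{equation}
dp_{11}=dK_{11},\qquad dp_{12}=dK_{12}-d\xi_1,\qquad dp_{22}=dK_{22}-2\,d\xi_2. \label{dp}
\end{equation}
The brackets $\{p_{11},p_{12}\}$, $\frac12\{p_{11},p_{22}\}$ and $\{p_{12},p_{22}\}$ are therefore
\begin{equation}
\partial_1K_{11},\qquad \partial_2K_{11},\qquad 2\,\partial_2K_{12}-\partial_1K_{22}. \label{three}
\end{equation}
So $\rho$ has type two if and only if these three numbers are not all zero. They are unchanged if $\partial$ is replaced by $D$, since the Christoffel terms cancel.

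The following fact will be used twice.

\medskip\noindent
\textbf{Lemma 1.} \emph{Let $T$ be a set of characteristic covectors containing a covector $\rho$ over a point of rank two. If $T$ is invariant near $\rho$ under the flows of $H_{p_{12}}$ and $H_{p_{22}}$, then $\pi(T)$ contains a characteristic surface with conormal $\rho$.}

\medskip
Consider $\Xi(s,t)=\exp(sH_{p_{12}})\exp(tH_{p_{22}})\rho\in T$. By (\ref{dp}), the derivatives of $\pi\circ\Xi$ at the origin are $-\partial_1$ and $-2\partial_2$, so $\pi\circ\Xi$ parametrizes a surface. Let $\theta=\xi_idx^i$. For $p$ quadratic in $\xi$ we have $\theta(H_p)=2p$ and $\mathcal L_{H_p}\theta=dp$. Hence $\theta(\partial_s\Xi)=0$ everywhere, and $\theta(\partial_t\Xi)=0$ at $s=0$. Moreover $\partial_s[\theta(\partial_t\Xi)]=\partial_t(p_{12}\circ\Xi)=0$. The characteristic covectors $\Xi(s,t)$ are thus conormal to the surface. $\blacksquare$

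\medskip
\emph{Rank one.} Now $K(0)=\kappa\,dx^3\otimes dx^3$ with $\kappa\ne0$. For a constant vector $v=v^A\partial_A$, put $p_v=v^Av^Bp_{AB}$. Let $\ell_v$ be the differential of $K(v,v)$ at $0$, restricted to $\ker K$. Since the point is simple, the $\ell_v$ span the dual of $\ker K$. On the fiber over $0$ we have $p_v=\kappa\,\xi(v)^2$, so $\partial_\xi p_v=0$ at $\rho$. It follows that, at $\rho$,
\begin{equation}
H_{p_v}\xi_A=-\ell_v(\partial_A),\qquad
\{p_u,\{p_v,p_w\}\}=-2\kappa\,\ell_u\big(\ell_w(v)\,v-\ell_v(w)\,w\big). \label{rankone}
\end{equation}
The first formula shows that some $H_{p_v}$ moves $\rho$ off its ray. In the second, choose independent $v,w$ with $\ell_w(v)\neq0$. The argument of $\ell_u$ is then nonzero, so the bracket is nonzero for some $u$. Hence \emph{every covector over a simple point has type at most three.}

\subsection{Derivation of a Global Solvability Condition}

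A \emph{trap} is a compact set $F\subset\Ob$, not contained in $\cR$, such that every exterior normal of $F$ at a point outside $\cR$ is characteristic. Examples are a closed characteristic surface and a region bounded by such surfaces. We will show that the Dirichlet problem is uniquely solvable when there are no traps. First we give two ways of excluding them.

\medskip\noindent
\textbf{Lemma 2.} \emph{There is no trap in either of the following cases:}

(i) \emph{every covector over $\Ob$ has finite type;}

(ii) \emph{$\cR$ is empty, and there is a smooth function $\varphi$ whose differential is nonzero and of finite type at each point of $\Ob$.}

\medskip
Let $F$ be a trap. Apply (N) repeatedly to the closed subset $F\setminus\cR$ of $\Sigma\setminus\cR$. This shows that all its exterior normals have infinite type. It is a nonempty proper subset of a connected manifold, so it has an exterior normal, and (i) fails. In case (ii), $d\varphi$ is an exterior normal at a point where $\varphi|_F$ is largest, which is again a contradiction. $\blacksquare$

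\medskip
The next step replaces elliptic regularity.

\medskip\noindent
\textbf{Lemma 3.} \emph{Suppose that there is no trap. If $\beta$ is a distribution on $\Sigma$ supported in $\Ob$, and $E\beta\in H^s$, then $\beta\in H^s$.}

\medskip
We reduce the system to scalar equations for the lapse $\alpha=\chi^{-1}K^{ij}D_i\beta_j$. The symbol $\omega\mapsto\xi\odot\omega$ of $\Def$ is injective, so $\Def$ has a left parametrix $G$ of order $-1$. Writing $\simeq$ for equality up to a smoothing operator applied to $\beta$, we have
\begin{equation}
\beta\simeq G(\alpha K+E\beta). \label{parametrix}
\end{equation}
Let $J_Sh=S_{ab}\epsilon^{aik}\epsilon^{bjl}D_iD_jh_{kl}$. Since $\epsilon^{aik}\xi_i\xi_k=0$, the operator $W_S=J_S\circ\Def$ has order at most two. Apply $J_S$ to the identity $\Def\beta=\alpha K+E\beta$ and insert (\ref{parametrix}). The result is
\begin{equation}
A_S\alpha\equiv J_S(\alpha K)-W_SG(\alpha K)\simeq(W_SG-J_S)E\beta. \label{scalar}
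\end{equation}
Here $W_SG$ has order at most one. So $A_S$ is a scalar operator of order two with the real principal symbol $-p_S$, and $A_S\alpha\in H^{s-2}_{\rm loc}$.

By (P), the set $T=\mathrm{WF}^{s-1}(\alpha)$ consists of characteristic covectors and is invariant under every $H_{p_S}$. Its projection $F=\pi(T)$ is a compact subset of $\Ob$. By Lemma 1, each point of $F\setminus\cR$ lies on a characteristic surface contained in $F$. An exterior normal at that point must be conormal to the surface, so it is characteristic. As $F$ is not a trap, $F\subset\cR$.

Then $T$ consists of finitely many rays, and each is preserved by all the flows. By (\ref{rankone}) there is no such ray. Hence $T$ is empty and $\alpha\in H^{s-1}$. Now (\ref{parametrix}) gives $\beta\in H^s$. $\blacksquare$

\medskip
We also need unique continuation. No analyticity is assumed.

\medskip\noindent
\textbf{Lemma 4.} \emph{Let $\beta$ be smooth, with $E\beta=0$. At points where $K$ has rank at least two, every exterior normal of $\mathrm{supp}\,\beta$ is characteristic.}

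\medskip
Suppose that $N$ is a noncharacteristic exterior normal at such a point, and take that point as the origin of coordinates. Choose a constant vector $w\in\ker N$ with $K(w,w)\neq0$ at $0$. Because the rank is at least two, the quadratic form $\Delta(v)=K(v,w)^2-K(v,v)K(w,w)$ at $0$ is not identically zero. We can therefore complete $w$ to a basis with constant vectors $v_1,v_2$ such that $\Delta(v_a)\neq0$ and $N(v_a)\neq0$.

For each $a$, the equation $K(v_a+tw,v_a+tw)=0$ has two distinct roots $t(x)$. They are smooth near $0$, and are either real throughout or non-real throughout. This gives four vector fields $L_j=v_a+t(x)w$ that span the complexified tangent space, with $K(L_j,L_j)=0$ and $N(L_j)\neq0$. Each of them satisfies
\begin{equation}
[L,\bar L]=a_1L+a_2\bar L \label{involutive}
\end{equation}
with smooth $a_1,a_2$. Indeed, the commutator is zero if $t$ is real, and otherwise it is a multiple of $w=(L-\bar L)/(t-\bar t)$.

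Put $u_j=\beta(L_j)$. Since $\Def\beta=\alpha K$, we have $L_ju_j=\alpha K(L_j,L_j)+\beta(D_{L_j}L_j)$. The first term vanishes, so
\begin{equation}
|L_ju_j|\le C\sum_k|u_k|. \label{diagonal}
\end{equation}

On $\mathrm{supp}\,\beta$ near $0$ we have $N_ix^i\le C|x|^2$. For large $c$, the function $\psi=N_ix^i-c|x|^2$ therefore satisfies $\psi\le-|x|^2$ there. Take a small ball $U$ about $0$ on whose closure this holds and all $L_j\psi\neq0$. Let $\Phi=e^{\mu\psi}$. We claim that for a suitable $\mu>0$, all large $\tau$, and each $L=L_j$,
\begin{equation}
\tau\|e^{\tau\Phi}g\|_0^2\le C\|e^{\tau\Phi}Lg\|_0^2,\qquad g\in C_c^\infty(U). \label{carleman}
\end{equation}
This is a Carleman estimate, and the usual commutator calculation proves it. Let $M=e^{\tau\Phi}Le^{-\tau\Phi}=L-\tau L\Phi$. Its adjoint is $M^*=-\bar L-\tau\bar L\Phi+c_0$, and (\ref{involutive}) gives
\begin{gather*}
[M^*,M]=a_1M-a_2M^*+\tau V+c_1,\\
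V=(L\bar L+\bar LL+a_1L-a_2\bar L)\Phi=\Phi\,\big(2\mu^2|L\psi|^2+O(\mu)\big).
\end{gather*}
The smooth functions $c_0,c_1$ do not depend on $\tau$. Fix $\mu$ so large that $\mathrm{Re}\,V\ge c'>0$ on $U$. For $h\in C_c^\infty(U)$,
\[
\|Mh\|_0^2=\|M^*h\|_0^2+([M^*,M]h,h)
\ge\|M^*h\|_0^2-C\big(\|Mh\|_0+\|M^*h\|_0\big)\|h\|_0+(c'\tau-C)\|h\|_0^2 .
\]
Taking $h=e^{\tau\Phi}g$ gives (\ref{carleman}).

Let $\zeta\in C_c^\infty(U)$ equal one near $0$. On $\mathrm{supp}\,d\zeta\cap\mathrm{supp}\,\beta$ we have $\Phi\le1-\delta$ for some $\delta>0$. Apply (\ref{carleman}) to $\zeta u_j$, sum over $j$, and use (\ref{diagonal}):
\[
(\tau-C)\sum_j\|e^{\tau\Phi}\zeta u_j\|_0^2\le Ce^{2\tau(1-\delta)} .
\]
Letting $\tau\to\infty$ shows that $\zeta u_j=0$ where $\Phi>1-\delta$. Since $\Phi(0)=1$, the field $\beta$ vanishes near $0$. This contradicts $0\in\mathrm{supp}\,\beta$. $\blacksquare$

\subsection{Existence, Uniqueness and Regularity}

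Assume that there is no trap. Let $X$ be the Banach space of all $u\in H^{-1}$ supported in $\Ob$ with $Eu\in L^2$, in the graph norm. By Lemma 3, $X\subset L^2$. The closed graph theorem then gives $\|u\|_0\le C(\|Eu\|_0+\|u\|_{-1})$ on $X$. We claim that the last term can be dropped:
\begin{equation}
\|u\|_0\le C\|Eu\|_0,\qquad u\in X. \label{korn}
\end{equation}
If not, there are $u_n\in X$ with $\|u_n\|_0=1$ and $\|Eu_n\|_0\to0$. A subsequence converges in $H^{-1}$ by Rellich's theorem, and hence in $L^2$. The limit $u$ is nonzero, is supported in $\Ob$, and satisfies $Eu=0$ on $\Sigma$. It is smooth by Lemma 3. Its support has interior points, so it is a trap by Lemma 4. This contradiction proves (\ref{korn}).

Extension by zero embeds $\mathcal H$ in $X$. So $(Eu,Ev)_{L^2}$ is a complete inner product on $\mathcal H$. By the Riesz theorem there is exactly one $u\in\mathcal H$ with $(Eu,Ev)=-(Ef,Ev)$ for all $v\in\mathcal H$. Then $\beta=f+u$ is the unique solution of (\ref{dirichlet}), and $\|Eu\|_0\le\|Ef\|_0$.

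Now suppose that every covector over $\Ob$ has type at most $m$. By Lemma 2 there is no trap. By compactness, finitely many tensors $S$ realize the bound $m$ over a compact neighborhood of $\Ob$. Let $\Lambda$ be a scalar operator with principal symbol $|\xi|^{-1}$ and kernel supported close to the diagonal, and let $\Lambda'$ be a parametrix for it. The operators $Q_S=\Lambda^2A_S\Lambda'$ have the real principal symbols $-p_S/|\xi|$, so (S) applies to them.

Take $u\in C_c^\infty(\Omega)$, with associated lapse $\alpha$. By (\ref{scalar}), both $\|Q_S\Lambda\alpha\|_0$ and $\|\Lambda\alpha\|_0$ are at most $C(\|Eu\|_0+\|u\|_0)$. By (S), the same bound holds for $\|\alpha\|_{1/m-1}$. Equations (\ref{parametrix}) and (\ref{korn}) now give
\begin{equation}
\|u\|_{1/m}\le C\|Eu\|_0, \label{subelliptic}
\end{equation}
and this extends to $\mathcal H$ by density. If $\partial\Omega$ is noncharacteristic and $f$ is smooth, (B) with $g=-E^*Ef$ provides a smooth solution of (\ref{dirichlet}). By uniqueness it equals $\beta$. $\blacksquare$

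We have proved the following.

\medskip\noindent
\textbf{Theorem 1.} \emph{Let $K$ be regular on $\Ob$.}

(a) \emph{If there is no trap, then for every $f\in H^1(\Omega)$ the Dirichlet problem for the MSE has exactly one finite-energy solution. With $C$ independent of $f$, it satisfies}
\begin{equation}
\|\beta-f\|_0\le C\|Ef\|_0 . \label{tracking}
\end{equation}

(b) \emph{If every covector over $\Ob$ has type at most $m$, then there is no trap, and (\ref{tracking}) holds with $\|\beta-f\|_{1/m}$ on the left. If also $\partial\Omega$ is noncharacteristic and the boundary values are smooth, then $\alpha$ and $\beta$ belong to $C^\infty(\Ob)$.}

\medskip
The strongly elliptic case is $m=1$.

Suppose that some lapse, together with the shift $f$, makes the 3-metric change at the rate $\dot\gamma^{(0)}$. Then $|Ef|\le\frac12|\dot\gamma^{(0)}|$ pointwise. By (\ref{tracking}), the minimal strain shift with the same boundary values differs from $f$ in $L^2$ by at most a constant times $\|\dot\gamma^{(0)}\|_0$. On a fixed slice, this is the estimate for the shift that BCT anticipated.

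\subsection{Algorithm for Testing Global Solvability}

The sufficient conditions just found can be checked from $K$ and its first derivatives. We take the boundary values to be smooth.

\medskip\noindent
[1] Is $\chi\ne0$ throughout $\Ob$? No $\to$ \fbox{Eq.~(\ref{mse}) is undefined somewhere}. Yes $\to$ [2].

\medskip\noindent
[2] Is $k_2\neq0$ throughout $\Ob$? Yes $\to$ \fbox{unique smooth solution}. No $\to$ [3].

\medskip\noindent
[3] Is each rank-one point simple, and is (\ref{three}) nonzero for both covectors (\ref{xipm}) at every other zero of $k_2$? Yes $\to$ \fbox{unique solution, smooth if $\partial\Omega$ is noncharacteristic}. No $\to$ [4].

\medskip\noindent
[4] Is the rank at least two everywhere, and is there a function $\varphi$ without critical points such that (\ref{three}) is nonzero wherever $d\varphi$ is characteristic? Yes $\to$ \fbox{unique finite-energy solution}. No $\to$ examine higher brackets.

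\section{TESTING THE BOWEN--YORK BINARY DATA}

Consider two non-spinning holes at distinct points $\mathbf c_1,\mathbf c_2\in\mathbb R^3$, with momenta $\pm\mathbf P\neq0$. Put $\mathbf d=\mathbf c_1-\mathbf c_2$. Choose Cartesian coordinates $\mathbf x=(x,y,z)$ such that $\mathbf P$ points along $e_y$ and both punctures lie in the plane $z=0$. The Bowen--York puncture data \cite{by,bb} are $\gamma_{ij}=\Psi^4\delta_{ij}$ and $K=\frac32|\mathbf P|\Psi^{-2}\hat K$, where
\begin{equation}
\hat K(\mathbf x)=B(\mathbf x-\mathbf c_1)-B(\mathbf x-\mathbf c_2),\qquad
B(\mathbf w)=r^{-2}\big[2\,e_y\odot n-n_y(\delta-n\otimes n)\big], \label{BY}
\end{equation}
with $r=|\mathbf w|$ and $n=\mathbf w/r$. The masses enter only through $\Psi>0$. This factor affects neither rank nor type, so we work with $\hat K$ and the flat metric. We write $\mathbf w=\mathbf x-\mathbf c_1$ and $\mathbf w'=\mathbf x-\mathbf c_2$, and use primes for quantities formed from $\mathbf w'$.

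\emph{Ellipticity fails.} The eigenvalues of $r^2B$ are $-n_y$ and $\frac12\big(n_y\pm\sqrt{4+5n_y^2}\big)$. All have modulus at most $2$. At $n=\pm e_y$ the middle eigenvalue of $B$ is $\mp r^{-2}$. If $r\le\frac25|\mathbf d|$, then $r'\ge\frac32r$, and the second hole changes this eigenvalue by at most $2/r'^2\le\frac89r^{-2}$. So $k_2$ changes sign on every sphere of radius at most $\frac25|\mathbf d|$ about either puncture. The sign change survives small perturbations of the data.

\emph{The rank is at least two.} From (\ref{BY}),
\begin{equation}
B(\mathbf w)\,e_y=(1+n_y^2)\,r^{-2}\,n . \label{Bey}
\end{equation}
In polar coordinates this is the map $(r,n)\mapsto((1+n_y^2)r^{-2},n)$, which is a diffeomorphism of $\mathbb R^3\setminus\{0\}$. Since $\mathbf w\neq\mathbf w'$, we have $\hat K\neq0$. A nonzero trace-free symmetric tensor has rank at least two.

\emph{There is no trap.} We apply step [4] with $\varphi=z$. Suppose that $dz$ is characteristic at some point. Then the components
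\[
(B_{xy},B_{yy})=(1+n_y^2)\,r^{-3}(w_x,w_y),\qquad B_{xx}=-n_y(1-n_x^2)\,r^{-2}
\]
take equal values at $\mathbf w$ and $\mathbf w'$. These two vectors are distinct and have the same height $z$. By the first formula, their horizontal parts have a common direction $(\cos\vartheta,\sin\vartheta)$ and distinct positive lengths $\varrho,\varrho'$. If $z=0$, the same formula would give $\varrho=\varrho'$. So $z\neq0$, and $\varrho/r\neq\varrho'/r'$.

If $\sin\vartheta\neq0$, then with $\sigma=\varrho^2/r^2$,
\[
\frac{B_{xx}}{B_{yy}}=-\frac{1-\sigma\cos^2\vartheta}{1+\sigma\sin^2\vartheta}.
\]
The $\sigma$-derivative of this ratio is $(1+\sigma\sin^2\vartheta)^{-2}>0$, so it cannot agree at $\mathbf w$ and $\mathbf w'$. Hence $w_y=w_y'=0$. At such a point $\hat K_{xz}=0$ as well, so $e_x$ spans $\ker\hat K$. The second number in (\ref{three}) is a nonzero multiple of
\[
\partial_y\hat K_{xx}=z^2\big(r'^{-5}-r^{-5}\big)\neq0 .
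\]
Thus $dz$ has type at most two everywhere, and Lemma 2(ii) applies.

\emph{The type is finite if $\mathbf P\cdot\mathbf d\neq0$.} We begin with a remark on any analytic tensor of rank at least two on an open subset of $\mathbb R^3$. Let $T$ be its set of covectors of infinite type. In affine coordinates the $p_{AB}$ are analytic. Along a Hamilton curve of $p_{AB}$ starting in $T$, each iterated bracket of these functions is analytic with zero Taylor series. So $T$ is locally invariant under these flows. By Lemma 1, each element of $T$ is conormal to a characteristic surface contained in $\pi(T)$.

Apply this first to the far field $K^\infty=(\mathbf d\cdot\nabla)B$ on $\mathbb R^3\setminus\{0\}$. It is trace-free, and it is nonzero because (\ref{Bey}) is a diffeomorphism. Differentiating (\ref{BY}), we find for any unit vector $u\perp n$
\begin{equation}
r^3K^\infty(n,n)=-4n_y(\mathbf d\cdot n),\qquad
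r^3K^\infty(u,u)=2u_y(\mathbf d\cdot u)-d_y+3n_y(\mathbf d\cdot n). \label{farfield}
\end{equation}
At $n=e_y$ the second expression equals $2d_y\neq0$ for all $u$. A trace-free form that is definite on a plane is nonsingular. By homogeneity and analyticity, $\{\det K^\infty=0\}$ is therefore a cone with empty interior.

A characteristic surface of $K^\infty$ lies in this cone. It must be tangent to the radial direction, since otherwise its dilates would fill an open set. Hence $K^\infty(n,n)=0$ on it. By (\ref{farfield}), it contains an open piece of the plane $n_y=0$ or of the plane $\mathbf d\cdot n=0$. On either plane, a tangent unit vector $u\perp n$ has $r^3K^\infty(u,u)=-d_y\neq0$. So $K^\infty$ has no characteristic surface, and by the remark all its covectors have finite type.

As $\lambda\to\infty$, $\lambda^3\hat K(\lambda\mathbf x)$ converges smoothly to $-K^\infty$ near the unit sphere. By openness and compactness, all covectors of $\hat K$ have finite type outside a large ball.

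Now let $T$ be the set of covectors of infinite type for $\hat K$. Then $\pi(T)\cup\{\mathbf c_1,\mathbf c_2\}$ is compact. Suppose that $T$ is nonempty. Since the punctures have $z=0$, the function $|z|$ attains its maximum over $\pi(T)$ at some point of $\pi(T)$. The characteristic surface through that point given by the remark has a horizontal tangent plane there. So $dz\in T$, although $dz$ has type at most two. Hence $T$ is empty. $\blacksquare$

Combining these facts with Theorem 1 gives the following.

\medskip\noindent
\textbf{Theorem 2.} \emph{Take the data (\ref{BY}) with arbitrary masses, separation $\mathbf d\ne0$ and momentum $\mathbf P\neq0$, and any $\Omega$ whose closure avoids the punctures. The Dirichlet problem for the MSE has exactly one finite-energy solution for each $f\in H^1(\Omega)$. If $\mathbf P\cdot\mathbf d\neq0$, the boundary is noncharacteristic and the boundary values are smooth, then the solution is smooth on $\Ob$. Strong ellipticity fails whenever $\Ob$ contains a sphere of radius at most $\frac25|\mathbf d|$ about a puncture.}

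\medskip
The conditions that we verified are open. For a fixed $\Omega$ with these properties, the conclusions therefore persist under small smooth changes of the data, such as adding small spins or weak waves.

\subsection{Generality of the Solvability Condition}

We now show that a generic slice passes step [3]. Let $\Sigma$ be a spacelike slice of any smooth spacetime. In Gaussian coordinates, the nearby slices over a compact neighborhood of $\Ob$ are graphs $t=h(x)$. Their extrinsic curvature has the form
\[
K_{ij}=-(1-|dh|^2)^{-1/2}\,\partial_i\partial_jh+(\text{terms depending on }x,h,\partial h).
\]
With the 1-jet of $h$ fixed, its second derivatives make $K(x)$ arbitrary. With the 2-jet fixed, its third derivatives add an arbitrary totally symmetric tensor $\tau_{ijk}$ to $D_iK_{jk}$. This changes the three numbers (\ref{three}) by $\tau_{111}$, $\tau_{112}$ and $\tau_{122}$, which are independent.

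In the space of 3-jets of $h$, each of the following conditions therefore defines a countable union of submanifolds, of the stated codimension:
\begin{enumerate}
\item $K=0$: codimension $6$.
\item $K$ has rank one: codimension $3$.
\item $K$ has rank two, $k_2=0$, and (\ref{three}) vanishes for $\xi_+$ or for $\xi_-$: codimension $1+3=4$.
\item $x\in\partial\Omega$ and $K$ restricts to zero on $T_x\partial\Omega$: codimension $1+3=4$.
\end{enumerate}
In the third case the eigenvalues are distinct, so the two characteristic directions vary smoothly with the jet.

Thom's jet transversality theorem \cite{gg} says that, for a residual set of $h$, the 3-jet of $h$ is transverse to all these submanifolds. Since $\dim\Sigma=3$, such a jet misses the first, third and fourth sets. Transversality to the second means that every rank-one point is simple. By Sec.~III\,A, all covectors then have type at most three. Finally, regularity, the bound on the type and the noncharacteristic boundary are open conditions, because $\Ob$ is compact. $\blacksquare$

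\medskip\noindent
\textbf{Theorem 3.} \emph{Fix a smooth spacetime and a region $\Omega$ in a spacelike slice. For a $C^\infty$-open and dense set of nearby slices, the estimate (\ref{subelliptic}) holds with $m=3$. On each of these slices, the Dirichlet problem for the MSE has exactly one solution for all smooth boundary values, and that solution is smooth on $\Ob$. If the slice has no rank-one point in $\Ob$, one can take $m=2$.}

\medskip
Only the slice is perturbed here, so the Einstein constraints remain satisfied.

\subsection{A Note on the Boundary Data and the Hypotheses}

Near a point of $\Ob$ where $k_2\neq0$, G\aa rding's inequality shows that elements of $\mathcal H$ agree with elements of $H^1_0(\Omega)$. For smooth $f$, standard elliptic regularity then makes the finite-energy solution smooth on $\Ob\setminus\{k_2=0\}$, and it takes its boundary values classically there.

The noncharacteristic condition on $\partial\Omega$ is mild. For the data (\ref{BY}), $\{\det\hat K=0\}$ is an analytic set of dimension at most two, and each of its points carries two characteristic planes. The round spheres tangent to one of these planes at its base point form countably many families with at most three parameters. So almost every center and radius give a noncharacteristic excision sphere or outer sphere.

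A global hypothesis cannot be omitted from Theorem 1, even in vacuum and under the rank condition of \cite{gon}. Take the flat metric
\[
ds^2=-(dt+a\,d\phi)^2+dr^2+r^2d\phi^2+dz^2,
\]
with $\phi$ and $z$ periodic. Let $\Omega=\{r_1<r<r_2\}$ in the slice $t=0$, where $0<a<r_1$. The field $\eta=\partial_\phi$ is a Killing vector of $\gamma$, and the stationary shift is $-a(r^2-a^2)^{-1}\eta$. So $K$ is a nonvanishing multiple of $dr\odot\eta$, and has rank two everywhere. For every $g\in C_c^\infty(r_1,r_2)$, the field $\beta=g(r)\eta$ has $\Def\beta=g'(r)\,dr\odot\eta$, and hence $E\beta=0$. The Dirichlet kernel is infinite-dimensional, and the tori $r=\text{const}$ are traps. The example of non-uniqueness in \cite{ggio} is of the same nature, since its boundary sphere is a characteristic surface.

The loss of derivatives in our estimates is also unavoidable. Let $\zeta$ be a fixed nonzero test function.

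First suppose that $K=dx^3\odot b$ at a point $0\in\Omega$. The fields $u=\zeta(\lambda^{1/2}x)\cos(\lambda x^3)\,b$ satisfy $\|Eu\|_0\le C\lambda^{1/2}\|u\|_0$ and $\|u\|_\epsilon\ge c\lambda^\epsilon\|u\|_0$ as $\lambda\to\infty$. So the exponent $\frac12$, obtained for $m=2$, is the best possible once ellipticity fails in $\Omega$.

Next suppose that $\Omega$ contains a piece of a characteristic surface $x^3=0$, so that $K=dx^3\odot b(x^1,x^2)+O(x^3)$. The fields $u=\zeta(x^1,x^2,\lambda x^3)\,b$ satisfy $\|Eu\|_0\le C\|u\|_0$ and $\|u\|_\epsilon\ge c\lambda^\epsilon\|u\|_0$. So the left side of (\ref{korn}) cannot be replaced by any stronger Sobolev norm.

The second situation occurs for (\ref{BY}) when $\mathbf P\cdot\mathbf d=0$, because the plane through the punctures orthogonal to $\mathbf P$ is then characteristic. It also occurs for the test-bed metric examined in \cite{gon} if the wave term and the shrinking of the orbit are omitted. There the reflection $Y\to-Y$ reverses the sign of $K$, so the plane $Y=0$ is characteristic.

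\section{CONCLUSIONS}

The MSE are strongly elliptic exactly where the middle eigenvalue of the extrinsic curvature is nonzero. That eigenvalue changes sign around each hole of a Bowen--York binary, and it still does so after small perturbations. Ellipticity is therefore not a generic property of binary data.

The global existence and uniqueness sought in \cite{bct,gon} hold nevertheless. For regular $K$, it is enough that the region contain no trap. We verified this for every non-spinning Bowen--York binary with opposite nonzero momenta, and for an open dense set of slices of any spacetime. With smooth data on a noncharacteristic boundary, the solution is smooth on these generic slices, and for the binaries whenever the radial momentum is nonzero.

These results concern one slice at a time. We have not shown that the lapse is positive, or that the solution is smooth across a characteristic surface. Nor have we shown that the Einstein evolution in this gauge is well posed. The loss of derivatives pointed out in \cite{ggio} remains an obstacle to that.

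\end{document}
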